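# The unitary dual of quantized abelian Coulomb branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyuev classified the invariant positive definite forms on simple Harish-Chandra bimodules over generalized Weyl algebras with generic parameter. These algebras are the quantized Coulomb branches of the group ℂ^×. We remove both the genericity assumption and the restriction on the rank. For a torus of any rank and for all parameters, we classify the unitarizable simple Harish-Chandra bimodules and all their positive forms. We also extend Klyuev's theorem on q-Weyl algebras to all ranks and parameters.

## 1. Introduction

Let $\rho:A\to B$ be an antilinear isomorphism of algebras. A Hermitian form on an $A$–$B$-bimodule, linear in the first argument, is *invariant* if it satisfies the equivalent identities
$$(am,m')=(m,m'\rho(a)),\qquad (m,am')=(m\rho(a),m').\tag{1}$$
A *positive form* is an invariant positive definite form. A bimodule that has one is *unitarizable*.

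**Previous results.** Positive forms on the regular bimodule were classified for generalized Weyl algebras in [EKRS], for generalized $q$-Weyl algebras in [K1, K3], and for quantized abelian Coulomb branches of any rank in [K4].

For other bimodules, the best classification I know is [K2]. It treats rank one, in both the filtered and the $q$-case, assuming that the roots of the defining polynomial are distinct modulo $\mathbb Z$. Its answer depends on the number of "good" roots, those at distance less than 1 from their partner. Examples of unitarizable bimodules coming from physics appear in [G].

**New results.** Theorem A finds all positive forms on a simple bimodule $L$, for all ranks and parameters, in both cases. Under the hypotheses of [K2], $L$ is the bimodule $M_{c,c'}$ studied there. Theorem B lists all unitarizable simple Harish-Chandra bimodules, of any support, in the filtered case. Non-simple bimodules are not treated, and in the $q$-case I treat only the bimodules $L$.

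The answer is new even in rank one, where the count of good roots is replaced by an interlacing invariant. Let $P$ be monic of degree $n\ge1$, and let $A$ be given by
$$[z,v]=v,\quad [z,u]=-u,\quad uv=P(z+\tfrac12),\quad vu=P(z-\tfrac12).$$
Let $B$ be the algebra attached to $\overline P(-z)$. Put $\rho(z)=-z$, $\rho(v)=e^{-\pi ic}u$ and $\rho(u)=e^{\pi ic}v$, with $c\in\mathbb R$.

**Corollary C.** *A unitarizable simple Harish-Chandra bimodule is either one-dimensional or, after a real translation of $z$, isomorphic to $L$. In the second case the multiset of roots of $P$ modulo $\mathbb Z$ is invariant under $\alpha\mapsto-\bar\alpha$.*

*Assume this invariance. For each unordered pair of distinct classes $\alpha+\mathbb Z$ and $-\bar\alpha+\mathbb Z$, let $a_1\le\dots\le a_l$ and $b_1\le\dots\le b_l$ be the real parts of the roots in them. Put*
$$\delta=\min\{k\ge0:\ a_i<b_{i+k}+1\text{ and }b_i<a_{i+k}+1\text{ for }1\le i\le l-k\},\tag{2}$$
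*and let $\nu=n-2\sum\delta$, summed over these pairs. Let $E$ be the number of even integers in the open interval $(-c-\frac n2,\ \nu-c-\frac n2)$. Then $L$ is unitarizable if and only if $E>0$, and its positive forms then form a cone of dimension $2E-1$.*

For example, let $n\ge4$ be even, with roots $\pm\frac34,\pm\frac94,\dots,\pm\frac34(n-1)$. No two roots are within distance 1, and the regular bimodule is not unitarizable by [EKRS]. But $\delta=1$. So the minimal ideal $L\subset A$ has a cone of positive forms of dimension $n-3$ whenever $c+\frac n2\notin2\mathbb Z$.

**Ideas used from elsewhere.** Describing forms by weights and shifting contours comes from [EKRS, K2, GHRWZ]. Weights built from Gamma functions occur in sphere quantization [G]. Lemma 5 adapts the generating function method of [K4]. The lattice point count in Theorem A(a) and quotients like those of Lemma 3 also appear in [K4].

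## 2. Definitions and main theorems

### The algebras

Let $\Lambda$ be a lattice of rank $d$, with dual $\Lambda^\vee$, and let $\mathfrak t=\Lambda\otimes\mathbb C$. We treat two cases together.

* **Filtered case.** Put $R=\mathbb C[\mathfrak t]$ and $[s]=s$. By convention $\mathfrak q=0$ and $1/\omega=0$.
* **$q$-case.** Put $q^2=e^{-\hbar}$ with $\hbar>0$, and let $\omega=2\pi/\hbar$, $\mathfrak q=e^{-2\pi\omega}$ and $[s]=1-e^{-\hbar s}$. The algebra $R$ is spanned by the functions $e^{\hbar\eta(x)}$, $\eta\in\Lambda^\vee$. Roots are taken modulo $i\omega\mathbb Z$, and $\operatorname{Spec}R=\mathfrak t/i\omega\Lambda$.

A *datum* consists of a finite set $\Xi\subset\Lambda^\vee$ of primitive vectors that span $\mathfrak t^*$ and lie in an open half-space, together with a multiset of $n_\xi\ge1$ complex *roots* $\alpha$ for each $\xi\in\Xi$. Put $P_\xi(s)=\prod_\alpha[s-\alpha]$ and
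$$N_\xi(s)=\#\{\text{roots }\alpha\text{ of }P_\xi:\ \alpha\in s+\tfrac12+\mathbb Z_{\ge0}\}.$$
In the two cases respectively, let
$$\gamma_\xi(s)=\prod_\alpha\Gamma(s+\tfrac12-\alpha),\qquad \gamma_\xi(s)=\prod_{k\ge0}P_\xi(s+k+\tfrac12)^{-1}.$$
Then $\gamma_\xi(s+1)=P_\xi(s+\frac12)\gamma_\xi(s)$. The function $\gamma_\xi$ has no zeros, and it has a pole of order $N_\xi(s)$ at $s$.

Let $\mathcal D=\bigoplus_{\lambda\in\Lambda}\operatorname{Frac}(R)t^\lambda$, where $t^\lambda f(x)=f(x-\lambda)t^\lambda$ and $t^\lambda t^\mu=t^{\lambda+\mu}$. Let $\mathcal D_0=\bigoplus Rt^\lambda$. Define
$$p_\lambda(x)=\prod_{\xi(\lambda)<0}\frac{\gamma_\xi(\xi(x-\lambda))}{\gamma_\xi(\xi(x))}\in R,\qquad r^\lambda=p_\lambda t^\lambda,\qquad A=\bigoplus_\lambda Rr^\lambda .$$
This is the quantized abelian Coulomb branch of [BFN, §4], or its $K$-theoretic version. (The substitution in the proof of Lemma 3 reduces arbitrary spanning weights to our normalization.) For $d=1$ it is the generalized Weyl or $q$-Weyl algebra, with $v=r^1$ and $u=r^{-1}$.

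### Conjugations

Put $f^*(x)=\overline{f(-\bar x)}$ and $(ft^\lambda)^*=f^*t^{-\lambda}$. This is an antilinear automorphism of $\mathcal D$.

Fix $c\in\mathfrak t^*$. In the $q$-case also fix an integer-valued symmetric bilinear form $K$ on $\Lambda$; in the filtered case omit the term containing $K$. Put
$$g(x)=e^{\frac\hbar2K(x,x)+\pi ic(x)},\qquad \Phi(x)=g(x)\prod_\xi\gamma_\xi(\xi(x)),$$
$$\rho(a)=(\Phi a\Phi^{-1})^*,\qquad B=\rho(A).$$
Then $B\subset\mathcal D_0$ is the algebra of the datum with roots $-\bar\alpha$.

Every antilinear isomorphism $A\to B$ equal to $*$ on $R$ has this form. Indeed, two of them differ by a cocycle $\Lambda\to R^\times$, and every such cocycle is $g(x)/g(x-\lambda)$ for some $K$ and $c$.

Lemma 1 shows that the $A$–$B$-bimodule $\mathcal D$ has a unique simple sub-bimodule. We denote it by $L=\bigoplus L_\lambda$. It lies in $\mathcal D_0$.

### Defects and positive forms

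The datum is *balanced* if, for every $\xi$, there is a permutation $\alpha\mapsto\alpha'$ of the roots of $P_\xi$ with $\alpha+\overline{\alpha'}\in\mathbb Z$. Define the *defect*
$$\delta_\xi(s)=\max\big(N_\xi(s_2)-N_\xi(s_1)\big).$$
The maximum is over pairs with $\operatorname{Re}s_1<\operatorname{Re}s_2$, one member in $s+\mathbb Z$ and the other in $-\bar s+\mathbb Z$. The defect is nonnegative, and it is zero when these two classes coincide.

Let $S_\xi\subset\mathbb C$ contain one representative $s$ for each unordered pair of classes with nonzero defect. Put
$$h_\xi=\sum_{s\in S_\xi}\delta_\xi(s),\qquad \nu_\xi=n_\xi-2h_\xi,$$
$$c'=\operatorname{Re}c+\sum_\xi\sum_{s\in S_\xi}\delta_\xi(s)\Big(1+\frac{2\operatorname{Im}s}{\omega}\Big)\xi .$$
For balanced data $\nu_\xi\ge0$. Finally put
$$\vartheta(s)=\prod_{k\ge0}(1-\mathfrak q^ke^{2\pi is})(1-\mathfrak q^{k+1}e^{-2\pi is}),\qquad D(x)=\prod_\xi\prod_{s\in S_\xi}\vartheta(\xi(x)-s)^{\delta_\xi(s)}.$$
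In the filtered case $\vartheta(s)=1-e^{2\pi is}$.

Let $T=\mathfrak t/\Lambda$, with characters $X^k=e^{2\pi ik(x)}$ for $k\in\Lambda^\vee$. Its real locus is $T_{\mathbb R}=\{\operatorname{Re}x\in\frac12\Lambda\}/\Lambda\cong(\mathbb R^\times)^d$. For $a\in\mathfrak t_{\mathbb R}$, let $\Sigma(a)=\{\operatorname{Re}x=a\}\subset\operatorname{Spec}R$. It carries Lebesgue measure $d\sigma$, where $\sigma=\operatorname{Im}x$.

**Theorem A.** *Let the datum be balanced. The positive forms on $L$ are exactly the forms for which the $L_\lambda$ are orthogonal and*
$$(ft^\lambda,f't^\lambda)=\int_{\Sigma(\lambda/2)}f\,\overline{f'}\,|\Phi D|^2\,G\,d\sigma .$$
*Here $G\ne0$ is holomorphic on $T$, nonnegative on $T_{\mathbb R}$, and satisfies the condition in (a) or (b). The form determines $G$.*

*(a) Filtered case. The condition is that $G$ is a Laurent polynomial with exponents in*
$$\mathcal Z=-c'+\operatorname{int}\sum_\xi\tfrac12\nu_\xi[-\xi,\xi].$$
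*The bimodule $L$ is unitarizable if and only if $\mathcal Z\cap2\Lambda^\vee\ne\emptyset$. The dimension of the cone of positive forms is then the number of lattice points in the convex hull of $\mathcal Z\cap2\Lambda^\vee$.*

*(b) $q$-case. Put $K'=K-\sum_\xi h_\xi\,\xi\otimes\xi$. The condition is*
$$G(x+i\omega\mu)=\mathfrak q^{-K'(\mu,\mu)-c'(\mu)}X^{-2K'\mu}G(x)\qquad(\mu\in\Lambda).$$
*The bimodule $L$ is unitarizable if and only if $K'$ is positive semidefinite and some element of $c'+2\Lambda^\vee$ vanishes on $\ker K'$. The dimension of the cone is then the determinant of $2K'$ on $\Lambda/\ker K'$.*

For $d=0$ we have $L=\mathbb C$ and read $\mathcal Z=\{0\}$. An empty determinant equals 1.

### The unitary dual

In the filtered case, filter $\mathcal D_0$ by $\deg\mathfrak t^*=2$ and $\deg t^\lambda=\sum_\xi n_\xi\xi(\lambda)$. Then $\deg r^\lambda=\sum_\xi n_\xi|\xi(\lambda)|$, and $\operatorname{gr}A=\operatorname{gr}B$ inside $\operatorname{gr}\mathcal D_0$. This commutative algebra has finite-dimensional graded pieces. It is finitely generated, by Gordan's lemma applied to each chamber of $\Xi$.

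Following [Lo, K2], a bimodule $M$ is *Harish-Chandra* (HC) if it has a compatible exhaustive filtration, bounded below, with two properties:

* $\operatorname{gr}M$ is finitely generated over $\operatorname{gr}A$.
* If $a\in A$ and $b\in B$ are $\Lambda$-homogeneous of degree $j$ with the same symbol, then $am-mb\in M_{\le i+j-2}$ for all $m\in M_{\le i}$.

A vector $m$ has *weight* $\kappa\in\mathfrak t$ if $mf=f(x-\kappa)m$ for all $f\in R$.

Let $V$ be an intersection of hyperplanes $\ker\xi$, possibly $V=\mathfrak t$. Call $Y=y+V$ a *special flat* if for every $\lambda\in\Lambda\setminus V$ there is $\xi\in\Xi$ with
$$\xi|_V=0\quad\text{and}\quad N_\xi(\xi(y+\lambda))\ne N_\xi(\xi(y)).$$
The pair $(Y,y)$ defines a *restricted datum* on $\Lambda\cap V$. Write each nonzero $\xi|_V$ as $k\eta$, with $k\in\mathbb Z$ and with $\eta$ primitive and in a fixed generic open half-space. Each root $\alpha$ of $P_\xi$ contributes to $P_\eta$ the $|k|$ roots
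$$\frac{\alpha-\xi(y)+j}{k},\qquad j=-\tfrac{|k|-1}2,\ -\tfrac{|k|-1}2+1,\ \dots,\ \tfrac{|k|-1}2 .\tag{3}$$
Lemma 3 makes the bimodule $L$ of this datum into an $A$–$B$-bimodule $L_{Y,y}$.

**Theorem B.** *In the filtered case, for any datum and any $c$, the unitarizable simple HC bimodules are exactly the $L_{Y,y}$ such that:*

1. *$Y$ is a special flat and $y\in Y$;*
2. *the restricted datum is balanced;*
3. *the set $\mathcal Z$ formed from the restricted datum and $c|_V$ meets $2(\Lambda\cap V)^\vee$.*

*Two of these, $L_{Y,y}$ and $L_{Y',y'}$, are isomorphic if and only if $Y=Y'$ and $2\operatorname{Re}(y-y')\in\Lambda$. Their positive forms are given by Theorem A.*

## 3. The bimodule $L$

A *wall* is an irreducible divisor $H_{\xi,s}=\{[\xi(x)-s]=0\}$ with $\xi\in\Xi$ and $s\in\mathbb C$. A *wall product* is a unit of $R$ times a product of factors $[\xi-s]$. Write $a_+=\max(a,0)$.

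We have $\rho(r^\mu)=\tilde p_\mu^{\,*}t^{-\mu}$, where $\tilde p_\mu=p_\mu\Phi(x)/\Phi(x-\mu)$. With $N=N_\xi$ and $k=\xi(\mu)$, the orders along $H_{\xi,s}$ are
$$\operatorname{ord}\Phi=-N(s),\quad \operatorname{ord}p_\mu=(N(s)-N(s-k))_+,\quad \operatorname{ord}\tilde p_\mu=(N(s-k)-N(s))_+ .\tag{4}$$
Both $p_\mu$ and $\tilde p_\mu$ are wall products. Also $t^\mu\in A\cap B$ for $\mu$ in the monoid $\Lambda_+=\{\mu:\xi(\mu)\ge0\text{ for all }\xi\}$, which generates $\Lambda$.

Fix $\xi$, and let $o(ft^\lambda;s)$ be the order of $f$ along $H_{\xi,s}$. Suppose $m$ has weight $\lambda+\mu$, and put $s'=\xi(\lambda)-\bar s$. Then (4) gives
$$\begin{aligned}o(r^{-\mu}m;s)&=o(m;s+k)+(N(s)-N(s+k))_+,\\ o(m\rho(r^\mu);s)&=o(m;s)+(N(s')-N(s'+k))_+ .\end{aligned}\tag{5}$$

Call $\lambda$ *deep* if every $\xi(\lambda)$ exceeds a sufficiently large constant, depending only on the datum.

**Lemma 1.** *Every nonzero sub-bimodule of $\mathcal D$ contains $t^\lambda$ for all deep $\lambda$. Hence $\mathcal D$ has a unique simple sub-bimodule $L$. It lies in $\mathcal D_0$, and for all $\lambda,\xi,s$,*
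$$\min_{m\in L_\lambda}o(m;s)=\min\big(N(s),N(s')\big),\qquad s'=\xi(\lambda)-\bar s.\tag{6}$$

*Proof.* Let $M\neq0$ be a sub-bimodule. The two actions of $R$ separate the weights, so $M$ is graded. It therefore contains some $ft^{\lambda_0}$ with $0\ne f\in R$.

For $\mu\in\Lambda_+$ and $\epsilon\in\mathbb C$, the bimodule $M$ also contains $(f(x-\mu)-\epsilon f(x))t^{\lambda_0+\mu}$. If $f$ is not a unit, a suitable choice lowers its degree (in the $q$-case, its number of monomials) without giving zero. So we may assume $f=1$. Then $M$ contains $t^{\lambda_0+\mu}$ for all $\mu\in\Lambda_+$.

The real hyperplanes $\xi=\operatorname{Re}\alpha$ cut $\mathfrak t_{\mathbb R}$ into finitely many relatively open polyhedra. The closure of each is the sum of a polytope and a rational recession cone. So there is a constant $C$ such that, for every $x$, the recession cone of the polyhedron containing $\operatorname{Re}x$ has a lattice point $\mu$ with $|\operatorname{Re}x-\mu|\le C$. For this $\mu$,
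$$N_\xi(\xi(x+j\mu))=N_\xi(\xi(x))\quad\text{for all }\xi\text{ and all integers }j\ge0 .$$

Let $\lambda$ be deep and let $x$ be any point. Choose such vectors $\mu$ and $\mu'$ for the points $x$ and $\lambda-\bar x$. Then $|\lambda-\mu-\mu'|\le2C$, so every $\xi(\mu+\mu')$ is positive. For large $j$, the bimodule $M$ therefore contains
$$r^{-j\mu}\,t^{\lambda+j\mu+j\mu'}\rho(r^{j\mu'})=ft^\lambda .$$
By (5), the wall product $f$ has order zero along every wall through $x$, so $f(x)\ne0$. Thus the ideal $\{f\in R:ft^\lambda\in M\}$ has no zeros, and $t^\lambda\in M$.

By (5), the homogeneous elements of $\mathcal D_0$ satisfying $o(m;s)\ge\min(N(s),N(s'))$ along all walls span a sub-bimodule. It contains $t^\lambda$ for deep $\lambda$, so it contains $L$. Conversely, let $\lambda$ be arbitrary and choose $\mu$ with $\lambda+\mu$ deep. The elements $r^{-\mu}t^{\lambda+\mu}$ and $t^{\lambda+\mu}\rho(r^\mu)$ of $L_\lambda$ have orders at most $N(s)$ and $N(s')$ respectively. This proves (6). ∎

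## 4. Reduction of Theorem B to Theorem A

This section concerns the filtered case.

**Proposition 2.** *A simple HC bimodule that is torsion-free over $R$ and has a weight in $\Lambda$ is isomorphic to $L$. The bimodule $L$ is HC if and only if the datum is balanced.*

*Proof.* Such a bimodule $M$ is generated by a weight vector, so $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$. The filtration is stable under $\operatorname{ad}\mathfrak t^*$, so it respects this decomposition.

Since $\deg r^\lambda\ge\deg t^\lambda$ and $\operatorname{gr}M$ is finitely generated, the integer $\deg m-\deg t^\lambda$ is bounded below over all $\lambda$ and all $0\ne m\in M_\lambda$. Choose $m$ minimizing it. The HC condition forces $t^\mu m=mt^\mu$ for all $\mu\in\Lambda_+$.

The algebra $\mathcal D$ is the Ore localization of both $A$ and $B$ at $R\setminus0$. So $\operatorname{Frac}(R)\otimes_RM$ is a $\mathcal D$-bimodule containing $M$. In it, $mt^{-\lambda}$ commutes with $\mathcal D$ and generates a copy of $\mathcal D$. This copy contains $m$, hence all of $M$. By Lemma 1, $M\cong L$.

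Suppose $L$ is HC. Then it is generated as a right module by finitely many vectors, of weights $\lambda_i$. Fix $\xi$ and a class $s+\mathbb Z$. Let $l$ and $l'$ be the numbers of roots in $s+\frac12+\mathbb Z$ and $-\bar s+\frac12+\mathbb Z$.

Move $s$ so far left in its class that $N(s)=l$ and $N(\xi(\lambda_i)-\bar s)=0$ for all $i$. Then choose $\lambda$ with $N(\xi(\lambda)-\bar s)=l'$. By (5), every element of $L_\lambda$ has order at least $l'$ along $H_{\xi,s}$. By (6), $l'\le l$. Exchanging the two classes gives $l=l'$, so the datum is balanced.

Conversely, let the datum be balanced. The number $\min(N(s),N(s'))$ is at least the number of roots $\alpha$ with $\alpha\in s+\frac12+\mathbb Z_{\ge0}$ and $\alpha'\in s'+\frac12+\mathbb Z_{\ge0}$. Sum this over $s$. By (6), the symbol of any element of $L_\lambda$ is divisible by $\xi$ to the power
$$\sum_\alpha(\alpha+\overline{\alpha'}-\xi(\lambda))_+\ \ge\ n_\xi(-\xi(\lambda))_+-C,$$
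where the integer $C$ is independent of $\lambda$. Hence $(\prod_\xi\xi)^C\operatorname{gr}L\subset\operatorname{gr}A$, and $\operatorname{gr}L$ is finitely generated. The commutator condition holds throughout $\mathcal D_0$. ∎

For a special flat $Y=y+V$ with ideal $I(Y)\subset R$, put
$$I_Y=\bigoplus_{\lambda\in V}I(Y)r^\lambda\oplus\bigoplus_{\lambda\notin V}Rr^\lambda .$$
By (4), the wall product $r^{-\lambda}r^\lambda$ has order $|N(s)-N(s+\xi(\lambda))|$ along $H_{\xi,s}$. So being special means exactly that $r^{-\lambda}r^\lambda$ vanishes on $Y$ for all $\lambda\notin V$.

**Lemma 3.** *The subspace $I_Y$ is an ideal. Let $A^Y,B^Y$ be the algebras of the restricted datum. There are filtered isomorphisms*
$$\phi:A/I_Y\to A^Y,\qquad \phi':B/\rho(I_Y)\to B^Y$$
*with $\operatorname{gr}\phi=\operatorname{gr}\phi'$, given on $R$ by $f\mapsto f(y+x)$ and $f\mapsto f(-\bar y+x)$. They carry $\rho$ to a conjugation whose parameter $c^Y$ satisfies $\operatorname{Re}c^Y=\operatorname{Re}c|_V$.*

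*Proof.* To see that $I_Y$ is an ideal, the only nontrivial case is a product $r^\lambda r^\mu=fr^{\lambda+\mu}$ with $\lambda,\mu\notin V$ and $\lambda+\mu\in V$. Along walls containing $Y$, the function $f$ has the same orders as $r^\lambda r^{-\lambda}$. So $f$ vanishes on $Y$.

Thus $A/I_Y=\bigoplus_{\lambda\in\Lambda\cap V}\mathbb C[V]\,p_\lambda(y+x)t^\lambda$. Conjugate this algebra by the product of the functions $\gamma_\xi(\xi(y+x))$ over those $\xi$ with $\xi|_V=k\eta$ and $k<0$. After this, for either sign of $k$, the factor contributed by $\xi$ to $p_\lambda$ is 1 if $\eta(\lambda)\ge0$. Otherwise it is
$$\prod_{i=0}^{-\eta(\lambda)-1}\ \prod_jP_\xi\big(\xi(y)+k(\eta(x)+i+\tfrac12)+j\big),$$
with $j$ as in (3). This gives $\phi$. It sends each $r^\lambda$, $\lambda\in V$, to a nonzero scalar multiple of the corresponding generator of $A^Y$.

For any $c^Y$, with conjugation $\rho^Y$, put $\phi'=\rho^Y\phi\rho^{-1}$. We have $\operatorname{gr}I_Y=\operatorname{gr}\rho(I_Y)$. So $\operatorname{gr}\phi$ and $\operatorname{gr}\phi'$ differ by a weight-preserving $\mathbb C[V]$-algebra automorphism, that is, by a character of $\Lambda\cap V$. Varying $c^Y$ multiplies $\phi'$ by an arbitrary character, so we can arrange $\operatorname{gr}\phi=\operatorname{gr}\phi'$.

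The product of the symbols of $r^\lambda$ and $\rho(r^\lambda)$ is
$$e^{-\pi i\overline{c(\lambda)}}\prod_{\xi(\lambda)\ne0}\big(-\operatorname{sgn}\xi(\lambda)\cdot\xi\big)^{n_\xi|\xi(\lambda)|}.$$
Rescaling $r^\lambda$ changes this by a positive factor. So does rewriting the product over $\xi$ in terms of the restricted datum. Comparing with the same formula for $A^Y$ gives $\operatorname{Re}c^Y\equiv\operatorname{Re}c|_V$ modulo $2(\Lambda\cap V)^\vee$. Adding an element of that lattice to $c^Y$ does not change $\rho^Y$. ∎

Hence HC bimodules over $(A^Y,B^Y)$ are the same as HC bimodules over $(A,B)$ killed by $I_Y$ and $\rho(I_Y)$. The notions of invariant form also agree.

**Lemma 4.** *Let $M$ be simple and unitarizable. Then each $a\in A$ acts on $M$ injectively or by zero. The left and right annihilators of $M$ are $I_Y$ and $\rho(I_Y)$ for a special flat $Y$.*

*Proof.* By (1),
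$$\|am\|^2=(m,am\rho(a))=\|m\rho(a)\|^2.$$
So $\{m:am=0\}=\{m:m\rho(a)=0\}$. The first set is a right submodule and the second is a left submodule. By simplicity it is $0$ or $M$.

Let $I$ be the left annihilator. Then $A/I$ is a domain, and the right annihilator is $\rho(I)$. The ideal $I$ is graded, and $I\cap R=I(Y)$ for an irreducible variety $Y$. Let $V$ be the common kernel of those $\xi$ that are constant on $Y$.

Suppose $r^\lambda\notin I$. Then $fr^\lambda\in I$ if and only if $f\in I(Y)$. The relation $r^\lambda f=f(x-\lambda)r^\lambda$ gives $Y+\lambda=Y$, and so $\lambda\in V$.

Conversely, if $\lambda\in V$, no linear factor of $r^{-\lambda}r^\lambda$ vanishes on $Y$. So $r^\lambda\notin I$.

Thus $Y$ lies in a coset of $V$ and is stable under the Zariski dense subgroup $\Lambda\cap V$. So $Y$ equals that coset. It is special, because $r^{-\lambda}r^\lambda\in I(Y)$ for $\lambda\notin V$, and $I=I_Y$. ∎

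*Proof of Theorem B, assuming Theorem A.* Let $M$ be simple, HC and unitarizable, and let $Y$ be as in Lemma 4. The operators $\operatorname{ad}\eta$, $\eta\in\Lambda^\vee$, commute and preserve the finite-dimensional spaces $M_{\le i}$. They are symmetric by (1). So $M$ has a real weight $\kappa$.

Comparing the left and right annihilators in $R$ of a vector of weight $\kappa$ gives $Y=\kappa-\bar Y$. Hence $Y$ contains a fixed point $y$ of the affine involution $x\mapsto\kappa-\bar x$, and $2\operatorname{Re}y=\kappa$.

With this base point, Lemma 3 makes $M$ a torsion-free simple HC bimodule over $(A^Y,B^Y)$ having the weight 0. By Proposition 2, $M\cong L_{Y,y}$ and the restricted datum is balanced. Theorem A gives condition 3. Conversely, conditions 1–3 make $L_{Y,y}$ HC and unitarizable, by the same results.

The annihilator $I_Y$ and the set of weights $2\operatorname{Re}y+(\Lambda\cap V)$ are invariants of $L_{Y,y}$. By Proposition 2 they determine it. ∎

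## 5. Positive forms have meromorphic densities

We return to both cases. Assume the datum is balanced and $d\ge1$, and fix a positive form on $L$.

When working in weight $\lambda$, write $f^\dagger(x)=f^*(x-\lambda)=\overline{f(\lambda-\bar x)}$. On $\Sigma(\lambda/2)$ we have $f^\dagger=\bar f$. By (1), $(fm,m')=(m,f^\dagger m')$ for $m,m'\in L_\lambda$ and $f\in R$.

For $m\in L_\lambda$ and $m'\in L_{\lambda'}$, applying (1) twice gives $(fm,m')=(f(x+\lambda'-\lambda)m,m')$ for all $f\in R$. So distinct weight spaces are orthogonal.

Below, a *measure* is a complex Borel measure $\tau$ on some $\Sigma(a)$. In the filtered case we also require $\int e^{\epsilon|\sigma|}d|\tau|<\infty$ for some $\epsilon>0$. Such a measure is determined by the integrals of the elements of $R$.

**Lemma 5.** *For $m,m'\in L_\lambda$ there is a unique measure $\tau_{m,m'}$ on $\Sigma(\lambda/2)$ with $(fm,m')=\int f\,d\tau_{m,m'}$ for all $f\in R$. Moreover $\tau_{m,m}\ge0$.*

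*Proof.* By polarization it suffices to treat $m=m'$. In the $q$-case this is Bochner's theorem for the group $\Lambda^\vee$.

In the filtered case we use Nussbaum's theorem [N]. It says that a functional $\ell$ on $\mathbb C[\sigma_1,\dots,\sigma_d]$ is given by a positive measure if $\ell(f\bar f)\ge0$ for all $f$ and $\sum_k\ell(\sigma_i^{2k})^{-1/2k}=\infty$ for every $i$.

It therefore suffices to show that the formal power series $(e^{\zeta(x)}m,m)$ in $\zeta\in\mathfrak t^*$ converges near 0. Convergence bounds the $2k$-th moments by $C^{2k+1}(2k)!$. This gives both Nussbaum's hypothesis and an exponential moment.

*Step 1: a difference equation.* Let $\lambda$ be deep. Put $\ell(f)=(ft^\lambda,t^\lambda)$ and $U=\Phi\Phi^\dagger$. Call a wall product *$\mu$-transverse* if it involves only those $\xi$ with $\xi(\mu)\ne0$. We have
$$r^\mu t^\lambda\rho(r^\mu)=b_\mu t^\lambda,\qquad b_\mu(x)=p_\mu(x)\,\tilde p_\mu^{\,\dagger}(x-\mu),$$
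and $b_\mu$ is $\mu$-transverse.

Apply both identities (1) to $(r^\mu ft^\lambda,r^\mu t^\lambda)$. This gives $\ell(f(x-\mu)b_\mu)=\ell(fb_\mu^\dagger)$. Since $b_\mu^\dagger(x)/b_\mu(x+\mu)=U(x+\mu)/U(x)$, we obtain
$$\ell(F)=\ell\big(F(x+\mu)\,U(x+\mu)/U(x)\big)\qquad(F\in b_\mu R).\tag{7}$$

Pair the Gamma factors of $\Phi$ and $\Phi^\dagger$ using $\alpha\mapsto\alpha'$. Each pair has the form
$$\Gamma(w)\Gamma(1+j-w)=\frac{\pi(1-w)\cdots(j-w)}{\sin\pi w},$$
where $w=\xi(x)+\frac12-\alpha$ and $j=\xi(\lambda)-\alpha-\overline{\alpha'}\in\mathbb Z_{\ge0}$. So there is a polynomial $\Pi$ such that translation by $\mu$ multiplies $U/\Pi$ by a constant $\chi_\mu\ne0$. For $J>\deg\Pi$ it follows that
$$\sum_{k=0}^J(-\chi_\mu)^k\binom JkU(x-k\mu)=0.$$

Let $Q_\mu=\prod_{k=1}^Jb_{-k\mu}(x-k\mu)$, and let $F\in Q_\mu R$. Apply (7), with $-k\mu$ in place of $\mu$, to $F(x+k\mu)$, and sum. We get
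$$\sum_{k=0}^J(-\chi_\mu)^k\binom Jk\ell(F(x+k\mu))=0 .$$
For the formal series $\hat\ell(\zeta)=\ell(e^{\zeta(x)})$, this says
$$Q_\mu(\partial_\zeta)\big[(1-\chi_\mu e^{\zeta(\mu)})^J\hat\ell\,\big]=0 .$$

*Step 2: convergence.* Choose a nonzero lattice vector on each line that is an intersection of hyperplanes $\ker\xi$; for $d=1$ the line is $\mathfrak t$. Let $\mathcal M$ be this finite set, and put
$$E(\zeta)=\prod_{\mu\in\mathcal M}(1-\chi_\mu e^{\zeta(\mu)})^J.$$
For each $\mu\in\mathcal M$, the series $E\hat\ell$ is killed by $Q'_\mu(\partial_\zeta)$, where $Q'_\mu$ is a product of translates of $Q_\mu$. In particular $Q'_\mu$ is $\mu$-transverse.

The polynomials $Q'_\mu$ have finitely many common zeros. Indeed, at a common zero, the directions $\xi$ of their vanishing linear factors must span $\mathfrak t^*$. Otherwise these directions would all annihilate some $\mu\in\mathcal M$, contradicting the vanishing of $Q'_\mu$.

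So $E\hat\ell$ is killed by an ideal of finite codimension in $\mathbb C[\partial_\zeta]$, and it is an exponential polynomial. A formal power series that is a quotient of convergent ones converges. Hence $\hat\ell$ converges.

*Step 3: other vectors.* Any homogeneous $m\in L$ is a finite sum of elements $at^\lambda\rho(a')$ of the same weight, with $a,a'\in A$ homogeneous. By (1),
$$(fm,at^\lambda\rho(a'))=(a'fm\rho(a),t^\lambda)=\ell(f(x-\mu)f_0),$$
where $\mu$ and $f_0\in R$ do not depend on $f$. So $(e^{\zeta(x)}m,m)$ is a finite sum of convergent series $e^{-\zeta(\mu)}f_0(\partial_\zeta)\hat\ell$. ∎

Call two measures, on $\Sigma(a_0)$ and $\Sigma(a_1)$, *linked* if they give the same integral to every $f\in R$. Equivalently, they give the same integral to every $e^{\zeta(x)}$, where $\zeta\in\mathfrak t_{\mathbb R}^*$ in the filtered case and $\zeta\in\hbar\Lambda^\vee$ in the $q$-case. In the filtered case the equivalence holds because both transforms are analytic in $\zeta$. Multiplying both measures by an element of $R$ preserves linkage.

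The *tube* over $O\subset\mathfrak t_{\mathbb R}$ is $\{\operatorname{Re}x\in O\}$. Call a meromorphic function $F$ on $\operatorname{Spec}R$ *tame* if the following holds. For each bounded open $O$ there is a wall product $Q$ such that $fQF$ is holomorphic and bounded on the tube over $O$, for every $f\in R$.

We will use the following *division principle*. Suppose $F$ is holomorphic on a tube and $QF$ satisfies a polynomial or exponential bound in $\sigma$, where $Q$ is a wall product. Then $F$ satisfies the same bound, up to a constant, on tubes over compact subsets. This follows from the maximum principle on small discs transverse to the walls, applied one factor at a time.

**Lemma 6.** *Let $\tau_0,\tau_1$ be linked measures on $\Sigma(a_0),\Sigma(a_1)$.*

*(a) Their restrictions to any finite union of walls are linked.*

*(b) Suppose $\tau_i=F_i\,d\sigma$ with $F_i$ tame. Then $F_0=F_1$. This function has no pole along $H_{\xi,s}$ if $\operatorname{Re}s$ lies strictly between $\xi(a_0)$ and $\xi(a_1)$.*

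*Proof.* (a) Let $H=H_{\xi,s}$ meet one of the two planes. Choose the sign so that $\pm\operatorname{Re}(\xi-s)\le0$ on both planes. As $J\to\infty$, the functions
$$\frac1J\int_0^Je^{\pm r(\xi(x)-s)}dr$$
converge boundedly on both planes to the indicator function of $H$. In the $q$-case use instead the average over $r=\hbar,2\hbar,\dots,J\hbar$.

Multiplying by $e^{\zeta}$ and integrating shows that the restrictions to $H$ are linked. The restrictions to its complement are then linked too. Induction on the number of walls finishes the proof.

(b) Multiply by a wall product that clears the poles of $F_0$ and $F_1$ on a tube over a box containing $a_0$ and $a_1$. Cauchy's theorem moves the first integral to $\Sigma(a_1)$. Uniqueness of Fourier transforms gives $F_0=F_1=:F$.

Suppose $F$ has a pole along such a wall $H$. Choose lattice coordinates with $x_1=\xi$, and an open box containing $a_0$ and $a_1$. There is a wall product $Q$ with $QF=F'/[x_1-s]$, where $F'$ is holomorphic on the tube over the box and $F'|_H\not\equiv0$. In the filtered case $F'$ decreases rapidly, by the division principle.

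The integrals of $e^\zeta QF$ over the two planes are equal. Move the coordinates $x_2,\dots,x_d$ first, which crosses no pole, and then move $x_1$. The residue must vanish. So the integral of $e^\zeta F'$ over
$$H\cap\{\operatorname{Re}x_i=(a_1)_i\text{ for }i\ge2\}$$
is zero for all $\zeta$. Hence $F'$ vanishes on this maximal totally real submanifold of $H$, and therefore on $H$. This is a contradiction. ∎

**Proposition 7.** *There is a $\Lambda$-periodic meromorphic function $\Omega$ on $\mathfrak t$ such that all the functions*
$$W_\lambda(x)=\Phi(x)\,\Phi^*(x-\lambda)\,\Omega(x)\tag{8}$$
*are tame, and $\tau_{ft^\lambda,f't^\lambda}=ff'^\dagger W_\lambda\,d\sigma$ for all $ft^\lambda,f't^\lambda\in L$.*

*Proof.* Let $m\in L_\lambda$ and $m'\in L_{\lambda+\mu}$. By (1), $(fr^\mu m,m')=(f(x+\mu)m,m'\rho(r^\mu))$. That is,
$$\tau_{r^\mu m,m'}\ \text{ is linked to the translate by }\mu\text{ of }\ \tau_{m,m'\rho(r^\mu)}.\tag{9}$$

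*Step 1: the density.* Now let $m,m'\in L_\lambda$. By (9), the measure $(r^{-\mu}r^\mu)\tau_{m,m'}$ is linked to a measure on $\Sigma((\lambda-\mu)/2)$.

Fix a basis $\epsilon_i$ of $\Lambda$ and an integer $J\ge1$. Let $Q_J$ be the product of the wall products $r^{-\mu}r^\mu$ over $\mu=\pm J\epsilon_i$. For every $f\in R$ we get
$$\Big|\int e^{\zeta(x-\lambda/2)}fQ_J\,d\tau_{m,m'}\Big|\le C_f\,e^{-J\max_i|\zeta(\epsilon_i)|/2}.$$
By Fourier inversion, $fQ_J\tau_{m,m'}$ has a density that extends holomorphically to the tube $\|\operatorname{Re}x-\lambda/2\|_1<J/2$. The extension is bounded on smaller tubes. Since $J$ is arbitrary,
$$\tau_{m,m'}=F_{m,m'}\,d\sigma+\tau^{s}_{m,m'}.$$
Here $F_{m,m'}$ is tame, and the singular part $\tau^s_{m,m'}$ is carried by the finite union of walls $Z=\{Q_1=0\}$.

*Step 2: there is no singular part.* Define $(m,m')_s=\int d\tau^s_{m,m'}$, with distinct weight spaces orthogonal. This Hermitian form is invariant under $R$. It is invariant under $r^\mu$, by (9) and Lemma 6(a) applied to $Z\cup(Z+\mu)$.

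Its radical is therefore a sub-bimodule. The radical contains $Q_1L\ne0$, so it is all of $L$. Thus the positive measures $\tau^s_{m,m}$ vanish. By polarization all $\tau^s_{m,m'}$ vanish.

*Step 3: the functional equation.* We have $F_{f_1m,f_2m'}=f_1f_2^\dagger F_{m,m'}$ for $f_1,f_2\in R$. So $F_{ft^\lambda,f't^\lambda}=ff'^\dagger W_\lambda$ for a single meromorphic function $W_\lambda$.

This function is tame, since $L_\lambda$ contains $r^{-\mu}t^{\lambda+\mu}$ for $\lambda+\mu$ deep, and the coefficient of that element is a wall product. Also $W_\lambda\ge0$ on $\Sigma(\lambda/2)$ away from its poles, so $W_\lambda^\dagger=W_\lambda$.

By (9) and Lemma 6(b),
$$F_{r^\mu m,m'}(x)=F_{m,m'\rho(r^\mu)}(x-\mu)\qquad(m\in L_\lambda,\ m'\in L_{\lambda+\mu}).\tag{10}$$
After cancelling the coefficients of $m$ and $m'$, this reads
$$p_\mu(x)W_{\lambda+\mu}(x)=\tilde p_\mu(x)W_\lambda(x-\mu).$$
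Put $\Omega_\lambda(x)=W_\lambda(x)/(\Phi(x)\Phi^*(x-\lambda))$. The last identity says $\Omega_\lambda(x)=\Omega_0(x-\lambda)$. The identity $W_\lambda^\dagger=W_\lambda$ then gives
$$\Omega_\lambda(x)=\Omega_\lambda^*(x-\lambda)=\Omega_0^*(x)=\Omega_0(x).$$
So $\Omega_\lambda$ is independent of $\lambda$ and is $\Lambda$-periodic. ∎

## 6. Proof of Theorem A

### The order computation

Let $\Omega\ne0$ be any $\Lambda$-periodic meromorphic function. Define $W_\lambda$ by (8), and put $F_{ft^\lambda,f't^\lambda}=ff'^\dagger W_\lambda$. Then (10) holds.

For $m=ft^\lambda$ and $m'=f't^{\lambda+\mu}$ in $L$, the function in (10) is
$$F(x)=p_\mu(x)\,f(x-\mu)\,f'^*(x-\lambda-\mu)\,\Phi(x)\,\Phi^*(x-\lambda-\mu)\,\Omega(x).$$
Fix a wall $H=H_{\xi,s}$, and put $k=\xi(\mu)$ and $s'=\xi(\lambda+\mu)-\bar s$. By (4) and (6), the minimum of $\operatorname{ord}_HF$ over all $m,m'$ is
$$\begin{aligned}\operatorname{ord}_H\Omega&+(N(s)-N(s-k))_++\min(N(s-k),N(s'))\\&+\min(N(s),N(s'))-N(s)-N(s').\end{aligned}$$
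Let $s_-$ and $s_+$ be the left and right members of $\{s,s-k\}$, so that $N(s_+)\le N(s_-)$. The expression simplifies to
$$\operatorname{ord}_H\Omega-\big(N(s_+)-N(s')\big)_+-\big(N(s')-N(s_-)\big)_+ .\tag{11}$$
At most one of the two subtracted terms is nonzero.

The two measures in (9) live on $\Sigma(a_0)$ and $\Sigma(a_1)$, where $a_0=(\lambda+\mu)/2$ and $a_1=\lambda/2+\mu$. Note that $s-s'=2\operatorname{Re}s-\xi(\lambda+\mu)$. Hence
$$\operatorname{Re}s\text{ lies between }\xi(a_0)\text{ and }\xi(a_1)\iff s'\text{ lies between }s_-\text{ and }s_+ .\tag{12}$$
This holds in both the strict and the weak sense.

### Necessity

Let $\Omega$ come from a positive form by Proposition 7. It is nonzero. By Lemma 6(b) and (12), the number (11) is nonnegative whenever $s'$ lies strictly between $s_-$ and $s_+$.

Since $\xi$ is primitive, $k\in\mathbb Z$ and $s'\in-\bar s+\mathbb Z$ can be chosen freely. Taking $|k|$ large, with the appropriate sign, gives
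$$\operatorname{ord}_H\Omega\ge\begin{cases}N(s)-N(s')&\text{if }\operatorname{Re}s'<\operatorname{Re}s,\\ N(s')-N(s)&\text{if }\operatorname{Re}s'>\operatorname{Re}s.\end{cases}$$
By periodicity, $\operatorname{ord}_H\Omega$ depends only on the class $s+\mathbb Z$. Therefore
$$\operatorname{ord}_{H_{\xi,s}}\Omega\ge\delta_\xi(s)\ge0\quad\text{for every wall.}\tag{13}$$

Since $W_0$ is tame and $1/\Phi$ is entire, $\Omega$ has no poles off the walls. So $\Omega=DD^*G$ with $G$ holomorphic on $T$. On $\Sigma(\lambda/2)$ we have $W_\lambda=|\Phi D|^2G$. These planes cover $T_{\mathbb R}$, so $G\ge0$ on $T_{\mathbb R}$.

*The $q$-case.* Each $W_\lambda$ is $i\omega\Lambda$-periodic, and so are the factors $\gamma_\xi(\xi(x))$. Under $x\mapsto x+i\omega\mu$, the function $g(x)g^*(x-\lambda)$ is multiplied by
$$X^{2K\mu}\,\mathfrak q^{K(\mu,\mu)+\operatorname{Re}c(\mu)}.$$
We also have $\vartheta(w+i\omega k)=(-1)^ke^{-2\pi ikw}\mathfrak q^{-k(k-1)/2}\vartheta(w)$. So, with $k=\xi(\mu)$, each factor $\vartheta(\xi(x)-s)\vartheta(\xi(x)+\bar s)$ of $DD^*$ is multiplied by
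$$X^{-2k\xi}\,\mathfrak q^{-k^2+k(1+2\operatorname{Im}s/\omega)}.$$
Hence periodicity of the $W_\lambda$ is equivalent to the condition in (b).

*The filtered case.* Put $\psi(\sigma)=\operatorname{Re}c(\sigma)+\frac12\sum_\xi n_\xi|\xi(\sigma)|$. On the tube over any bounded set, Stirling's formula gives
$$\begin{aligned}|Q\,\Phi(x)\Phi^*(x-\lambda)|&\le C(1+|\sigma|)^Ce^{-2\pi\psi(\sigma)},\\ |\Phi(x)\Phi^*(x-\lambda)|^{-1}&\le C(1+|\sigma|)^Ce^{2\pi\psi(\sigma)},\end{aligned}\tag{14}$$
where the wall product $Q$ clears the poles. By tameness of $W_0$ and the division principle, $|\Omega|\le Ce^{C|\sigma|}$. Since $\Omega$ is holomorphic on $T$, it is a Laurent polynomial.

Let $\lambda$ be deep. Lemma 5, applied to $t^\lambda$, gives
$$\int_{\Sigma(\lambda/2)}e^{\epsilon|\sigma|}|\Phi|^2\,\Omega\,d\sigma<\infty .$$
Let $k$ be an exponent of $\Omega$. The integral of $\Omega=|\Omega|$ over the unit cube at $\sigma$ is at least $C^{-1}e^{-2\pi k(\sigma)}$. This follows from the equivalence of norms on the finite-dimensional span of the monomials of $\Omega$. Combining this with (14), we find
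$$k(\sigma)+\psi(\sigma)>0\quad\text{for all }\sigma\ne0\text{ and all exponents }k\text{ of }\Omega.\tag{15}$$

The Newton polytope of $\Omega$ is the sum of that of $G$ and $\sum_\xi[0,2h_\xi\xi]$. So (15) is equivalent to
$$(k+c')(\sigma)+\tfrac12\sum_\xi\nu_\xi|\xi(\sigma)|>0$$
for all $\sigma\ne0$ and all exponents $k$ of $G$. This says exactly that these exponents lie in $\mathcal Z$.

### Sufficiency

Let $G$ satisfy the conditions of the theorem, and put $\Omega=DD^*G$. Then (13) holds.

By (11) and (12), $F$ has no pole along any wall that meets the tube over the closed segment $[a_0,a_1]$. This includes the case $\mu=0$. The real parts of the possible polar walls form a locally finite arrangement. So $F$ is holomorphic on the tube over a convex neighbourhood of the segment.

In the $q$-case $F$ is $i\omega\Lambda$-periodic. In the filtered case it decays exponentially, by (14), (15) and the division principle. So the integrals in the theorem converge, and Cauchy's theorem gives
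$$\int_{\Sigma(a_0)}F\,d\sigma=\int_{\Sigma(a_1)}F\,d\sigma.$$
By (10) this is invariance under $r^\mu$. Invariance under $R$ is clear.

The weight $|\Phi D|^2G$ is positive almost everywhere, so the form is positive definite. The form determines $G$ by the uniqueness in Lemma 5.

### Existence and dimension

(a) If $G\ge0$ on $T_{\mathbb R}$, its coefficients are real. Each vertex of its Newton polytope lies in $2\Lambda^\vee$, because the corresponding monomial dominates somewhere in every orthant. So the exponents of $G$ lie in $\mathcal P=\operatorname{conv}(\mathcal Z\cap2\Lambda^\vee)$.

Conversely, suppose $\mathcal P\ne\emptyset$, and put $G_+=\sum_{k\in\mathcal Z\cap2\Lambda^\vee}X^k$. The weighted arithmetic–geometric mean inequality gives $|X^k|\le G_+$ on $T_{\mathbb R}$ for every lattice point $k\in\mathcal P$. So $G_+$ is an interior point of the cone inside the real span of these monomials.

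(b) For $G=\sum G_kX^k$, the functional equation reads
$$G_{k+2K'\mu}=\mathfrak q^{K'(\mu,\mu)+(k+c')(\mu)}G_k .$$
The coefficients of a holomorphic function on $T$ are bounded. So a nonzero solution forces $K'\ge0$. It also forces $k+c'$ to vanish on $\ker K'$ for every exponent $k$.

If moreover $G\ge0$ on $T_{\mathbb R}$, its average over the sign changes $\{\pm1\}^d$ is nonzero. So $G$ has an exponent in $2\Lambda^\vee$. This proves that the stated conditions are necessary.

Conversely, assume them. For every $k\in\Lambda^\vee$ with $(k+c')|_{\ker K'}=0$, the series
$$\Theta_k=\sum_{\mu\in\Lambda/\ker K'}\mathfrak q^{K'(\mu,\mu)+(k+c')(\mu)}X^{k+2K'\mu}$$
converges on $T$. Taking one such $k$ in each class modulo $2K'\Lambda$ gives a basis of the real solutions. The number of classes is the stated determinant.

For $k\in2\Lambda^\vee$, the function $\Theta_k$ is strictly positive on $T_{\mathbb R}$. For any real solution $G$, the ratio $G/\Theta_k$ descends to the compact space $T_{\mathbb R}/i\omega\Lambda$, so it is bounded. Hence $\Theta_k$ is an interior point of the cone. ∎

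## 7. Rank one

*Proof of Corollary C.* For $d=1$ the special flats are $\mathbb C$ and the points $y$ with $P(y+\frac12)=P(y-\frac12)=0$. The points give one-dimensional bimodules. For $Y=\mathbb C$ we may take $y$ real. This proves the first statement, by Theorem B.

We next check that (2) computes the defect. Suppose $s_2+\frac12$ lies in the class of the roots with real parts $a_i$, and let $a$ be its real part. The best choice of $s_1$ is the nearest admissible point to the left of $s_2$. It gives
$$N(s_2)-N(s_1)=\#\{i:a_i\ge a\}-\#\{i:b_i>a-1\}.$$
For $k\ge0$, this is at most $k$ for all $a$ exactly when $b_{i+k}>a_i-1$ for all $i\le l-k$. Exchanging the two classes gives the other inequality in (2).

Finally, $c'=c+(n-\nu)/2$, so $\mathcal Z=(-c-\frac n2,\ \nu-c-\frac n2)$. The convex hull of $E\ge1$ consecutive even integers contains $2E-1$ integers. Theorem A(a) completes the proof. ∎

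For generic parameters each class contains at most one root, and $\delta=0$ exactly when $|a_1-b_1|<1$. Then $\nu$ is the number of good roots, and Corollary C recovers the filtered theorem of [K2]. The conjugation used in the $q$-case of [K2] has $K=n/2$. Thus $2K'=\nu$, and Theorem A(b) recovers that theorem as well.
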